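# mKdV maps and integrable flows of curves beyond constant curvature

Claude

*Autonomous unpublished manuscript*

## Abstract

The non-stretching mKdV map equation is known to belong to an integrable hierarchy of curve flows in every space of constant curvature. All Riemannian and Finsler manifolds in which it has such a hierarchy are determined here. On surfaces, constant curvature is not necessary: the same equation is integrable for the metrics $du^2/P(u)+P(u)d\phi^2$ with $P$ a quartic polynomial, which include non-round metrics on $S^2$. These are the only Riemannian examples of variable curvature in any dimension. The Finsler examples are precisely the Randers metrics obtained from the Riemannian ones by navigation in a Killing wind. The converse statements need only two conservation laws, and only one on surfaces.

## 1. Introduction

Many soliton equations describe the motion of a curve that does not stretch. The modified Korteweg–de Vries (mKdV) equation arises in this way in the plane [1] and on the sphere [2]. In an $n$-dimensional space of constant curvature, a parallel frame leads to the vector mKdV equation and its Hamiltonian operators [3, 4]. Anco [5] identified the underlying motion as the *mKdV map equation*

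$$\gamma_t=\nabla_x^2\gamma_x+\tfrac32|\nabla_x\gamma_x|^2\gamma_x,\qquad |\gamma_x|=1, \tag{1.1}$$

placed the wave map in the same hierarchy, and gave a related construction for Lie groups.

The theory was later extended to Riemannian symmetric spaces [6], where the tangent vector is confined to one isotropy orbit and (1.1) is modified accordingly. A Finsler version [7] treats curves in a tangent bundle whose lifted connection has a constant curvature matrix. A recent account of the planar theory is given in [8]. All of these results are sufficient conditions for integrability, and all rely on a frame curvature matrix that is constant.

The purpose of this paper is to remove that assumption and find conditions that are both necessary and sufficient. The following will be proved:

- Equation (1.1) has an infinite hierarchy of commuting Hamiltonian flows on a family of surfaces of variable curvature, called *quartic surfaces* (Theorem 1).
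- These hierarchies, and those of [5], carry over to Randers metrics with a Killing wind (Theorem 2).
- If a Finsler manifold has a flow of mKdV type with two conserved energies, whatever its lower-order terms, then it is a Randers space with a Killing wind (Theorem 3).
- An mKdV map equation on a Finsler manifold is integrable if and only if the manifold comes in this way from a space of constant curvature or a locally quartic surface (Theorem 4).

Several ingredients come from earlier work. The scalar equation (2.3) below is the Calogero–Degasperis equation, whose integrability is known [9, 10]. Its appearance in (1.1) does not seem to have been noticed. Section 2 adapts the resolvent method of Gelfand and Dickey [11]. Composing a curve with the flow of a Killing field is a standard device for geodesics [12–15]. The link between third-order systems and symmetric spaces used in section 4.1 was found, for systems with higher symmetries, by Svinolupov and Sokolov [16]. Here it is derived from conservation laws.

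Throughout, $D$ is the total $x$-derivative and $\equiv$ means equality modulo total derivatives. The rules for handling differential polynomials are collected in the appendix.

## 2. Integrable flows of curves on surfaces of variable curvature

Let $(N,g)$ be a connected oriented surface with Gaussian curvature $K$, and let $J$ be rotation through a right angle. For a non-stretching flow write $X=\gamma_x$, $\nabla_xX=\nu JX$, $\gamma_t=aX+hJX$ and $\nabla_tX=\varpi JX$. The torsion and curvature equations are

$$Da=\nu h,\qquad \varpi=Dh+\nu a,\qquad \nu_t=D\varpi+Kh. \tag{2.1}$$

Equation (1.1) corresponds to $h=\nu_x$, $a=\frac12\nu^2$.

The surface will be called *quartic* if there are a non-constant function $u$ and a polynomial $P$ of degree at most four such that

$$|du|^2=P(u),\qquad \nabla du=\tfrac12P'(u)\,g. \tag{2.2}$$

Then $\xi=J\nabla u$ is a Killing field with $\nabla_A\xi=\frac12P'JA$. Away from its zeros, $g=du^2/P+P\,d\phi^2$. The curvature is $K=-\frac12P''(u)$, so $K''$ is constant, where primes denote $u$-derivatives. Constant curvature is the case $\deg P\le2$.

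For example, take $P=(1-u^2)(1+\epsilon u^2)$ with $\epsilon>-1$, $|u|\le1$, and $\phi$ of period $2\pi/(1+\epsilon)$. This gives a smooth metric on $S^2$ with $K=1-\epsilon+6\epsilon u^2$.

Along a curve put $j=du(JX)$. Then $u_{xx}=\frac12P'+\nu j$, $j_x=-\nu u_x$ and $j^2=P-u_x^2$. Under (1.1), $u_t=\nu_xj+\frac12\nu^2u_x$, and eliminating $\nu$ gives

$$u_t=u_{xxx}+\frac32\,\frac{u_x(u_{xx}-\frac12P')^2}{P-u_x^2}-\frac12P''u_x. \tag{2.3}$$

This is the Calogero–Degasperis equation [10, eq. (2.25)] with $Q=-P$. It is singular where $j=0$ and does not determine $\phi$, so the hierarchy of curve flows will be constructed directly.

### 2.1 A connection with a spectral parameter

Work with formal Laurent series in $\lambda^{-1}$ and put $\Lambda=\lambda+\frac13K$. For a section $\Psi=(Y,w)$ of $TN\oplus\mathbb R$ define

$$z=\Lambda^{-1}\big(g(\xi,Y)-\tfrac12P'w\big),\qquad \varpi(\Psi)=(\lambda-\tfrac23K)w+\tfrac13K'z.$$

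Introduce the connection and quadratic form

$$\widehat\nabla_A\Psi=\big(\nabla_AY-\varpi(\Psi)JA,\ \ dw(A)-g(Y,JA)\big),$$

$$q(\Psi)=|Y|^2+(\tfrac23K-\lambda)w^2-\tfrac23K'zw+\tfrac13K''z^2.$$

Suppose $\Psi$ is parallel along a path. Then $d(\Lambda z)=(\varpi+Kw)du=(\Lambda w+\frac13K'z)du$, so

$$dz=w\,du. \tag{2.4}$$

Together with $d|Y|^2=2\varpi\,dw$, this gives $dq(\Psi)=0$. Hence $q$ is parallel.

The parallel transport equation has trace $\frac13\Lambda^{-1}K'du=d\log\Lambda$. So the volume form $\Omega=\Lambda^{-1}\det$ is also parallel, where determinants refer to oriented orthonormal bases of $TN\oplus\mathbb R$. It follows that

$$C=\Lambda^2\det q=-\lambda^3+\cdots$$

is constant on $N$.

Let $\widehat R=\widehat R(A,JA)$ be the curvature, for a unit vector $A$. Evaluating it on a section with $\widehat\nabla\Psi=0$ at the given point, and using (2.4), gives

$$\widehat R\Psi=(-KJY+\nabla\varpi,\ 0)=\big(-\Lambda JY+\tfrac13(K''z-K'w)\nabla u,\ 0\big).$$

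On the subbundle $w=0$, the form $q$ is represented by $q_0=1+\frac13K''\Lambda^{-2}\xi\otimes\xi$, and $\widehat R=-\Lambda Jq_0$.

Define $e$ by $q(e,\Psi)=w$. Then

$$q(\widehat R\,\cdot\,,\cdot)=-C\,\Omega(e,\cdot\,,\cdot). \tag{2.5}$$

Indeed, both 2-forms annihilate $e$, since the last component of $\widehat R\Psi$ is zero. The last component of $e$ is $\det q_0/\det q$. Hence on $Y,Y'\in TN$ both sides equal $-\Lambda\det q_0\,g(JY,Y')$.

### 2.2 The hierarchy

Along a curve, seek $\Psi=(aX+hJX,\,w)$ with

$$w=\sum_{m\ge0}w_m\lambda^{-m-1},\qquad a=1+\sum_{m\ge0}a_m\lambda^{-m-1},$$

satisfying

$$h=Dw,\qquad Dh+\nu a=\varpi(\Psi),\qquad q(\Psi)=1.$$

The second equation determines $w_m$ from earlier coefficients, and the third then determines $a_m$. No integration is involved. So all coefficients, including those of $z=\sum z_m\lambda^{-m-1}$, are differential polynomials. The first are

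$$w_0=\nu,\quad a_0=\tfrac12\nu^2,\quad z_0=-j,\quad w_1=\nu_{xx}+\tfrac12\nu^3+\tfrac23K\nu+\tfrac13K'j.$$

By construction $\widehat\nabla_x\Psi=(Da-\nu h)(X,0)$. Differentiating $q(\Psi)=1$ gives $Da=\nu h$, because $q(\Psi,(X,0))=1+O(\lambda^{-1})$. Thus $\Psi$ is parallel along the curve, and

$$w_{m+1}=D^2w_m+\nu a_m+\tfrac23Kw_m-\tfrac13K'z_m,\qquad Da_m=\nu Dw_m,\qquad Dz_m=u_xw_m.$$

This says that $Dw_{m+1}=\mathcal E(w_m)$, where

$$\mathcal E=D^3+D\nu D^{-1}\nu D+\tfrac13(KD+DK)-\tfrac13K''u_xD^{-1}u_x. \tag{2.6}$$

Next, each $w_m$ is a variational derivative. Put $\mathbf n=(JX,0)$ and $\Delta=q(\mathbf n)-q(\mathbf n,\Psi)^2=1+O(\lambda^{-2})$. Let $e_1=\Delta^{-1/2}(\mathbf n-q(\mathbf n,\Psi)\Psi)$. After adjoining $C^{1/2}$ to the scalars, complete this to a $q$-orthonormal frame with $\Omega(\Psi,e_1,e_2)=C^{-1/2}$. On any family of curves consider the 1-form

$$\theta=\Omega(\Psi,e_1,\widehat\nabla e_1)=C^{-1/2}q(\widehat\nabla e_1,e_2).$$

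Since $\widehat\nabla_x\Psi=0$, the vector $\widehat\nabla_xe_1$ is a multiple of $e_2$, and $\widehat\nabla_xe_2$ is a multiple of $e_1$. So only the curvature contributes to $d\theta$. For a variation $\partial_\varepsilon$ with normal component $\eta$, formula (2.5) gives

$$d\theta(\partial_\varepsilon,\partial_x)=-C^{-1/2}\eta\,q(\widehat Re_1,e_2)=w\,\eta. \tag{2.7}$$

The density $\theta(\partial_x)$ is found from $\widehat\nabla_x\mathbf n=(-\nu X-\varpi(\mathbf n)JX,\,-1)$:

$$\theta(\partial_x)=\frac{\nu w-a}{\Lambda\Delta}=\sum_{m\ge0}\rho_m\lambda^{-m-1},\qquad \rho_0=-1,\quad \rho_1=\tfrac12\nu^2+\tfrac13K,\ \ldots \tag{2.8}$$

Thus $H_m=\int\rho_m\,dx$ has $\delta H_m/\delta\gamma=w_m$. The terms of highest weight in $\rho_m$ involve neither $u$ nor $K$, so they are the ordinary mKdV densities. In particular,

$$(-1)^m\rho_{m+1}\equiv\tfrac12(D^m\nu)^2+\cdots.$$

The operator $\mathcal E$ is skew on the $w_m$. Its nonlocal terms contribute $-a_mDa_l-\frac13K''z_mDz_l$ to $w_l\mathcal E(w_m)$, and this is skew in $l,m$ modulo total derivatives. Hence $w_lDw_{m+1}\equiv w_{l+1}Dw_m$. Iterating until the indices are exchanged gives

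$$w_lDw_m\equiv0. \tag{2.9}$$

Finally, write a curve locally as a graph $s=s(r)$ in coordinates with area form $dr\wedge ds$. The motion with normal velocity $D(\delta H/\delta\gamma)$ becomes $s_t=D_r(\delta H/\delta s)$. So $D$ is a Hamiltonian operator on curves, and (2.9) implies that the flows of the $H_m$ commute up to reparametrization [17].

The commutator of two of the non-stretching flows is therefore a constant multiple of $\gamma_x$. Each flow is odd under $x\to-x$, so the commutator is even, and the constant is zero. This proves:

**Theorem 1.** *On every quartic surface, the equations*

$$\gamma_t=a_mX+(Dw_m)JX,\qquad m=0,1,2,\ldots,$$

*are commuting, local, non-stretching flows of order $2m+3$, the first being (1.1). They conserve all the densities (2.8), and their normal velocities satisfy*

$$Dw_m=D(\delta H_m/\delta\gamma)=\mathcal E(\delta H_{m-1}/\delta\gamma),\qquad m\ge1.$$

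## 3. Frame formulation of curve flows in Randers spaces

Let $F$ be a smooth, strongly convex Finsler metric on $N$, not necessarily reversible. Its unit sphere at a point is called the indicatrix, and $SN$ denotes the bundle of indicatrices. If $\Gamma^i(\gamma,y)$ are the spray coefficients, the covariant derivative along a curve is

$$(\nabla^F_xY)^i=Y^i_x+\frac{\partial\Gamma^i}{\partial y^k}(\gamma,\gamma_x)\,Y^k.$$

An *mKdV map equation* on $(N,F)$ is a flow

$$\gamma_t=(\nabla^F_x)^2\gamma_x+Q(\nabla^F_x\gamma_x,\nabla^F_x\gamma_x),\qquad F(\gamma_x)=1. \tag{3.1}$$

Here $Q$ is any smooth field on $SN$ of $TN$-valued quadratic forms for which the constraint is preserved. Leaving $Q$ free makes the definition independent of the choice among the Chern, Berwald and Cartan connections.

A Randers metric is one whose indicatrices are ellipsoids. Equivalently [13], there are a Riemannian metric $g$ and a vector field $W$, the *wind*, with $|W|<1$ such that

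$$F(\gamma_x)=1\iff \gamma_x=W+X,\quad |X|=1. \tag{3.2}$$

All norms, connections and curvatures below refer to $g$ unless stated otherwise.

Suppose $W$ is a Killing field, so that $Z=\nabla W$ is skew. Put $\mathcal D_x=\nabla_x-Z$, which is a metric connection along the curve. The Killing identity $\nabla_AZ=R(A,W)$ gives the structure equations

$$\nabla_tX=\mathcal D_x\gamma_t,\qquad [\nabla_t,\mathcal D_x]=R(\gamma_t,X). \tag{3.3}$$

These are the Riemannian structure equations, with $X$ in place of the tangent vector.

There is a geometric reason for this. Let $\varphi_x$ be the local flow of $W$, and put

$$\gamma(t,x)=\varphi_x(\bar\gamma(t,x)). \tag{3.4}$$

Then $\gamma$ has unit $F$-speed exactly when $\bar\gamma$ has unit $g$-speed. The isometry $d\varphi_x$ sends $\bar\gamma_x,\bar\gamma_t,\nabla_x$ to $X,\gamma_t,\mathcal D_x$. So (3.4) transfers every $W$-invariant non-stretching flow and conservation law from $g$ to $F$, and it preserves commutators.

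The unit-speed geodesics of $F$ are the images under (3.4) of those of $g$ [14], so they are the solutions of $\mathcal D_xX=0$. By homogeneity,

$$2\Gamma^F(y)=2\Gamma^g(y)-2F(y)Zy+F(y)^2ZW.$$

Consequently $\nabla_x^F\gamma_x=\mathcal D_xX$, and $\nabla^F_xY=\mathcal D_xY$ for $Y\perp X$. The image of (1.1) is therefore the mKdV map equation

$$\gamma_t=\mathcal D_x^2X+\tfrac32|\mathcal D_xX|^2X,\qquad X=\gamma_x-W. \tag{3.5}$$

Now let $g$ have constant curvature $\chi$. Let $\mathbf v$ and $\mathbf h$ be the components of $\mathcal D_xX$ and of the part of $\gamma_t$ orthogonal to $X$, in a frame of $X^\perp$ that is parallel for the normal part of $\mathcal D_x$. Then (3.3) gives

$$\mathbf v_t=\mathcal H\mathcal J(\mathbf h)+\chi\mathbf h,\qquad \mathcal H=D+\mathbf v\lrcorner D^{-1}(\mathbf v\wedge\ ),\qquad \mathcal J=D+\mathbf vD^{-1}(\mathbf v\cdot\ ).$$

It is known [4, 5] that $\mathcal H$ is Hamiltonian, $\mathcal J$ is symplectic, and $\mathcal H\mathcal J$ is hereditary. The velocities $\mathbf h=(\mathcal H\mathcal J)^m\mathbf v_x$ give commuting bi-Hamiltonian flows. These conserve $O(n-1)$-invariant polynomial densities $\frac12|D^m\mathbf v|^2+\cdots$ for all $m\geq0$.

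On a quartic surface of variable curvature, a Killing field preserves $K$ and hence $u$. So the hierarchy of Theorem 1 is $W$-invariant and transfers as well.

**Theorem 2.** *Let $F$ be the Randers metric given by $g$ and a Killing wind $W$. If $g$ has constant curvature, or is a quartic surface, then (3.5) belongs to an infinite hierarchy of commuting non-stretching flows on $(N,F)$. The flows share conserved densities $\frac12|D^m\mathbf v|^2+\cdots$ for all $m\ge0$. In the constant-curvature case the hierarchy is bi-Hamiltonian, and under (3.5),*

$$\mathbf v_t=\mathbf v_{xxx}+\tfrac32|\mathbf v|^2\mathbf v_x+\chi\mathbf v_x.$$

The other flows of [5] transfer in the same way. The wave map becomes $\nabla_t\gamma_x=\nabla_{\gamma_t}W$, and the group motion on $S^3$ becomes $\gamma_t=X\times\mathcal D_xX$.

## 4. Conservation laws and classification in all dimensions

Let $(N,F)$ be a connected Finsler manifold of dimension $n\ge2$. A non-stretching flow is of *mKdV type* if, in local coordinates,

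$$\gamma_t=\gamma_{xxx}+Q(\gamma_{xx},\gamma_{xx})+(\text{terms at most linear in }\gamma_{xx}), \tag{4.1}$$

with all coefficients smooth on $SN$. This includes (3.1), with the same quadratic term.

An *energy of order $m$* is a conserved differential polynomial of weight $2m+2$ whose leading quadratic form is positive definite (see the appendix). Its coefficients must be defined on all unit vectors over an open subset of $N$. The densities in Theorem 2 are energies of every order.

Assume from now on that, near each point, the flow has an energy $E_0$ of order $0$ and, if $n\ge3$, an energy $E_1$ of order $1$.

### 4.1 The indicatrix

Fix a point of $N$ with indicatrix $\Sigma$, and put $T=\gamma_x$. The terms of highest weight in (4.1) define a flow on $\Sigma$,

$$T_t=\big(T_{xx}+Q(T_x,T_x)\big)_x. \tag{4.2}$$

It conserves the highest-weight parts of $E_0$ and $E_1$. It also conserves every linear function $\varphi(T)$.

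The highest-weight part of $E_0$ is $\frac12G(v,v)$, where $v=T_x$ and $G$ is a Riemannian metric on $\Sigma$. In this subsection $\nabla$ and $R$ refer to $G$, and $v_k=\nabla_x^kv$. Equation (4.2) has the form

$$T_t=v_2+B(v,v_1)+C(v),$$

with $B$ bilinear and $C$ cubic.

Conservation of $E_0$ gives $G(v_1,B(v,v_1))+G(v_1,C(v))\equiv0$. Hence $G(y,B(v,y))=0$. Moreover, $G(C(v),y)=\sigma(v,v,v,y)$ for a symmetric tensor $\sigma$ with

$$(\nabla_v\sigma)(v,v,v,v)=0. \tag{4.3}$$

Conservation of $\varphi$ gives $-\nabla^2\varphi(v,v_1)+d\varphi(B(v,v_1))+d\varphi(C(v))\equiv0$. So $d\varphi\circ B$ is symmetric for all $\varphi$, and thus $B$ is symmetric. The tensor $G(B(\cdot,\cdot),\cdot)$ is then symmetric in its first two arguments and skew in its last two, which forces $B=0$. One more integration by parts yields

$$\nabla^3\varphi(v,v,v)+2\,d\varphi(C(v))=0. \tag{4.4}$$

Suppose $n\ge3$. Modulo total derivatives, the highest-weight part of $E_1$ is

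$$\tfrac12G_1(v_1,v_1)+p(v,v,v_1)+\tfrac14r(v,v,v,v),$$

where $r$ is symmetric, $p$ is symmetric in its first two arguments, and $p(y,y,y)=0$. Its time derivative is computed from

$$\nabla_tv=v_3+\nabla_xC,\qquad \nabla_tv_1=v_4+\nabla_x^2C+R(v_2+C,v)v.$$

Integration by parts gives

$$G_1(v_1,v_4)\equiv\tfrac32(\nabla_xG_1)(v_2,v_2)+(\nabla_x^2G_1)(v_1,v_2), \tag{4.5}$$

$$2p(v,v_3,v_1)+p(v,v,v_4)\equiv3p(v_1,v_1,v_2)+(\text{terms with at least four factors }v_k).$$

The term quadratic in $v_2$ must vanish, so $G_1$ is parallel. A simply connected sphere is not a Riemannian product, so $G_1$ is a multiple of $G$. Rescale $E_1$ to make $G_1=G$.

Next, $p(v_1,v_1,\cdot)$ must be a gradient in $v_1$. Since $p(v_1,v_1,v_1)=0$, Euler's identity gives $p=0$. The remaining condition is

$$(\sigma+r)(v,v,v,v_3)+r(v,v,v,\nabla_xC)+G(R(v_2+C,v)v,v_1)+\tfrac14(\nabla_{v_2+C}\,r)(v,v,v,v)\equiv0.$$

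After reduction to first order, the part cubic in $v_1$ is $3(\sigma+r)(v,v_1,v_1,v_1)$. Thus $r=-\sigma$, and the second term becomes the total derivative $-G(C,\nabla_xC)$. The part quadratic in $v_1=y$ then gives

$$(\nabla_y\sigma)(v,v,v,y)=\tfrac12G((\nabla_vR)(y,v)v,y). \tag{4.6}$$

The right side is unchanged when a multiple of $v$ is added to $y$. Therefore

$$(\nabla_v\sigma)(v,v,v,y)+(\nabla_y\sigma)(v,v,v,v)=0.$$

Polarizing (4.3) gives the same relation with a factor $4$ on the first term. Hence $\nabla\sigma=0$, and the right side of (4.6) vanishes identically. This implies $\nabla R=0$ [18].

So $(\Sigma,G)$ is a compact simply connected symmetric space diffeomorphic to a sphere. By Smith's theorem [19], the fixed set of a smooth involution of a sphere is a mod 2 homology sphere. A geodesic symmetry has an isolated fixed point, so it has exactly two fixed points. On a maximal flat torus of dimension $k$ through that point it has $2^k$ (cf. [20]). The rank is therefore one, and the classification of rank-one spaces [21] shows that $(\Sigma,G)$ is a round sphere.

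Scale $G$ so that its geodesics have length $2\pi$. Since $\sigma$ is parallel, $C(v)=c\,G(v,v)v$ for a constant $c$. When $n=2$, $\Sigma$ is a circle and the same conclusion follows directly from (4.3).

By (4.4), $T'''+2cT'=0$ along each unit-speed geodesic. Periodicity gives $2c=l^2$ for an integer $l\geq1$, and $T$ then runs $l$ times round an ellipse. Since $\Sigma$ is embedded, $l=1$.

Regard $T$ as a function on the round sphere. Its even part is constant on every great circle, hence equal to a constant $W$. The homogeneous extension of its odd part is linear on every plane, hence linear. Thus $\Sigma$ is an ellipsoid with centre $W$.

It follows that $F$ is a Randers metric (3.2). The data $g$ and $W$ are smooth, being determined by the centroid and second moments of the unit ball. Moreover, $G$ is a multiple of the metric induced by $g$, and (4.2) reads $X_t=(X_{xx}+\frac32|X_x|^2X)_x$. Hence

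$$Q(v,v)=\tfrac32|v|^2X. \tag{4.7}$$

### 4.2 The wind

Put $Z=\nabla W$ and $v=\nabla_xX$. Let $v_k$ be the derivatives of $v$ in the bundle $X^\perp$, and let $\partial$ denote covariant differentiation along the unit spheres of $g$. By (4.7), the flow is $\gamma_t=h+aX$ with

$$h=v_1+Av+h_0\perp X,\qquad a=\tfrac12|v|^2+b(v)+a_0,$$

where $A,h_0,b,a_0$ are defined on $SN$.

Since $\nabla_tX=\nabla_x\gamma_t-Z\gamma_t$, the non-stretching condition is

$$Da=g(v,h)+g(Z\gamma_t,X).$$

The terms in $v_1$ give $b(y)=g(Zy,X)$. So $(\partial_vb)(v)=g(Zv,v)-|v|^2g(ZX,X)$, and the terms quadratic in $v$ give

$$g((A-Z)v,v)=-\tfrac32|v|^2g(ZX,X).$$

The normal component is

$$\nabla_tX=v_2+((A-Z)v_1)^\perp+(\text{a polynomial in }v).$$

Now $E_0=\frac12\mu|v|^2+\alpha(v)+\beta$, where $\mu>0$ is a function on $N$. Using $\nabla_tv=\nabla_x\nabla_tX+R(\gamma_t,\gamma_x)X$ and integrating by parts,

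$$D_tE_0\equiv\tfrac32\big(d\mu(W+X)+\mu\,g(ZX,X)\big)|v_1|^2+(\text{terms affine in }v_1).$$

The only other possible source of a term quadratic in $v_1$ is $(\partial_{v_2}\alpha)(v)-(\partial_v\alpha)(v_2)$. It is skew in $v,v_2$, and so contributes none.

The bracket must vanish for all unit $X$. Its odd part gives $d\mu=0$, and its even part then gives $g(ZX,X)=0$. This proves:

**Theorem 3.** *Suppose a Finsler manifold carries a flow of mKdV type with an energy of order $0$ and, if $n\ge3$, an energy of order $1$. Then the metric is Randers, its wind is a Killing field, and the flow agrees with (3.5) in its terms of highest weight. If the flow is an mKdV map equation, it is exactly (3.5).*

### 4.3 Three and higher dimensions

Let the flow be (3.5), with $n\ge3$. From here on $v=\mathcal D_xX$, and $v_k$ and $D$ refer to the normal part of $\mathcal D_x$. Write $M(y,y')=g(R(y,X)X,y')$ for the Jacobi operator on $X^\perp$.

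By (3.3), the evolution differs from the flat one by the term $Mv_1$ in $\nabla_tv$, and by $D(Mv_1)+R(v_1,X)v$ in $\nabla_tv_1$. By section 4.1,

$$E_1\equiv\mu\big(\tfrac12|v_1|^2-\tfrac18|v|^4\big)+b(v,v_1)+c(v,v,v)+\tfrac12e(v,v)+(\text{weight}\le1).$$

Here $\mu$ is a function on $N$, $b$ is skew, and $c,e$ are symmetric.

As in (4.5), the part of $D_tE_1$ quadratic in $v_2$ is $\frac32d\mu(W+X)|v_2|^2$. So $\mu$ is constant, and can be taken to be $1$. The first term of $E_1$ is conserved in flat space, so it contributes only curvature terms. Since $(\partial_vM)(y,y)=2g(R(y,X)v,y)$, these are equivalent to

$$(\partial_vM)(v_1,v_1)-\tfrac12|v|^2M(v,v_1)+(\text{weight}\le4). \tag{4.8}$$

The terms bilinear in $v_1,v_2$ that come from $b$ are

$$3(Db)(v_1,v_2)+(\partial_{v_1}b)(v,v_2)+(\partial_{v_2}b)(v,v_1).$$

Those from $c$ and $e$ are $-6c(v,v_1,v_2)-e(v_1,v_2)$. The sum must be symmetric in $v_1,v_2$, so $Db=0$.

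Hence $b=0$ unless $n=3$, when $b$ is a constant multiple of the area form on $X^\perp$. In that case $b(v,v_1)$ is conserved in flat space, and its curvature contribution has weight at most $4$. The only term cubic in $v_1$ is now $3c(v_1,v_1,v_1)$, so $c=0$.

At weight $5$, with the base point fixed, (4.8) must cancel against

$$\begin{aligned}D_t\big(\tfrac12e(v,v)\big)\equiv{}&\tfrac32(\partial_ve)(v_1,v_1)+(\partial_v\partial_ve)(v,v_1)-\tfrac12(\partial_v\partial_{v_1}e)(v,v)\\&+g(v,v_1)e(v,v)+\tfrac12|v|^2e(v,v_1)+\tfrac14|v|^2(\partial_ve)(v,v).\end{aligned}$$

The terms quadratic in $v_1$ give $\partial(M+\frac32e)=0$. So $e=-\frac23M$, up to a multiple of $g$ that contributes a total derivative at this weight.

Put $I_1=|v|^2M(v,v_1)$ and $I_2=g(v,v_1)M(v,v)$. Differentiating $M$ twice along the sphere gives

$$(\partial_v\partial_vM)(v,v_1)=I_2-I_1,\qquad (\partial_v\partial_{v_1}M)(v,v)=2(I_1-I_2).$$

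The terms linear in $v_1$ therefore sum to

$$-\tfrac12I_1-\tfrac23\big(3I_2-\tfrac32I_1\big)=\tfrac12(I_1+I_2)-\tfrac52I_2.$$

The coefficient of $v_1$ must be a gradient in $v$. This holds for $I_1+I_2$, which comes from $\frac12|v|^2M(v,v)$, so it must hold for $I_2$. By Euler's identity the potential for $I_2$ can only be $\frac14|v|^2M(v,v)$. Hence $I_1=I_2$.

Thus every $v\perp X$ is an eigenvector of $M$, for every unit $X$. All sectional curvatures at a point are then equal, and by Schur's lemma $g$ has constant curvature.

### 4.4 Two dimensions

Let the flow be (3.5), with $n=2$ and $\mathcal D_xX=\nu JX$. Equations (2.1) still hold, by (3.3).

On the unit tangent bundle of $g$, let $U_1,U_2$ be the horizontal lifts of $X,JX$. Let $V=\partial/\partial\vartheta$, where $\vartheta$ is a fibre angle. Then $[V,U_1]=U_2$ and $[V,U_2]=-U_1$. The natural lift $\widehat W$ of $W$ commutes with all three fields and annihilates $K$.

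Put $U=U_1+\widehat W$. On functions on this bundle,

$$D=U+\nu V,\qquad D_t=\tfrac12\nu^2U_1+\nu_xU_2+(\nu_{xx}+\tfrac12\nu^3)V.$$

Locally on the bundle, a term linear in $\nu$ can be removed from $E_0$ by subtracting a total derivative. So $E_0=\frac12\nu^2+f$, up to a constant factor. Put $s=U_2f-UVf$. The commutators give $Vs=-U_1f-UV^2f$, and integration by parts yields

$$D_tE_0\equiv\tfrac12\nu^3(Vf+V^3f)-\tfrac12\nu^2(U_1K+3Vs)-\nu\,Us.$$

This must equal $U\Phi+\nu V\Phi$ for a function $\Phi$. The coefficient of $\nu^2$ gives $s=\frac13U_2K+\beta$, with $\beta$ a function on $N$. Since $U_1U_2K=\frac12VU_1^2K$, the equation $V\Phi=-Us$ integrates to

$$\Phi=-\tfrac16U_1^2K+U_2\beta-d\beta(W)\vartheta+(\text{a function on }N).$$

In the remaining equation $U\Phi=0$, the harmonics $e^{\pm3i\vartheta}$ come only from $U_1^3K$. So the trace-free part of the symmetrized third derivative of $K$ vanishes. Equivalently, if $S$ is the trace-free Hessian of $K$, then $S^{\zeta\zeta}$ is holomorphic in any isothermal coordinate $\zeta$.

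Suppose first that $S=0$, so $\nabla dK=\psi g$. The Ricci identity gives $d\psi=-K\,dK$. Either $K$ is constant, or (2.2) holds with $u=K$ and $P$ cubic.

Otherwise the zeros of $S$ are isolated. Near any other point there are coordinates in which

$$g=L(dr^2+d\tau^2),\qquad S=L^2(dr^2-d\tau^2).$$

The divergence of $S$ equals $2(L_rdr-L_\tau d\tau)$. It also equals the exact form $\frac12d\Delta K+K\,dK$. Hence $L=A(r)+B(\tau)$ on a coordinate rectangle. Differentiating the formula

$$-2K=(A''+B'')L^{-2}-(A'^2+B'^2)L^{-3}$$

gives $LK_{r\tau}=-2(B'K_r+A'K_\tau)$. On the other hand, $S_{r\tau}=0$ says that $LK_{r\tau}=\frac12(B'K_r+A'K_\tau)$. So both sides vanish.

If $A'B'\ne0$ at some point, it follows that $K=c(A-B)+\text{const}$ nearby. Then

$$2L^2=S_{rr}-S_{\tau\tau}=c\big(A''+B''-(A'^2+B'^2)/L\big)=-2cKL^2.$$

This forces $c\ne0$ and $K$ constant, which contradicts $A'\neq0$.

So one of $A,B$ is constant on the rectangle, say $B$. Define $u$ by $du=L\,dr$, and put $P(u)=L$. Then the equations (2.2) hold, and $S=\frac12K''(u)L^2(dr^2-d\tau^2)$. Therefore $K''=2$, and $P$ is a quartic polynomial. The other case gives $K''=-2$. This normalization determines $du$ up to sign.

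It remains to treat the zeros of $S$. With $\psi=\frac12P'(u)$, the equations $\nabla du=\psi g$ and $d\psi=-K\,du$ say that $(du,\psi)$ is parallel for a smooth linear connection on $T^*N\oplus\mathbb R$. Its holonomy round a shrinking circle tends to the identity. So the sign can be chosen consistently on a punctured disc, and parallel transport extends $(du,\psi)$ smoothly over the puncture. Equations (2.2) hold there by continuity. Thus $g$ is quartic near every point.

Combining sections 4.3 and 4.4 with Theorems 2 and 3 gives the main result.

**Theorem 4.** *For an mKdV map equation on a connected Finsler manifold $(N,F)$ of dimension $n\ge2$, the following are equivalent.*

1. *Near each point it has an energy of order $0$ and, if $n\ge3$, an energy of order $1$.*
2. *Near each point it belongs to an infinite hierarchy of commuting non-stretching flows with a common energy of every order.*
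3. *$F$ is the Randers metric given by a Riemannian metric $g$ and a Killing wind, the equation is (3.5), and either $g$ has constant curvature or $n=2$ and $g$ is locally quartic.*

**Corollary.** *The Riemannian equation (1.1) is integrable in the sense of condition 2 exactly on spaces of constant curvature and on locally quartic surfaces.*

**Remark.** Constant flag curvature is not sufficient in the Finsler case. By Theorem 3, no flow of mKdV type has the two energies in a normed space whose unit ball is not an ellipsoid. The same is true of the Funk metric on the ball, whose wind is a dilation [13]. Both have constant flag curvature.

## 5. Conclusion

The existence theorem of [5] for the mKdV map has been extended to a complete classification in Riemannian and Finsler geometry. Constancy of the curvature matrix is not needed on surfaces, where the Calogero–Degasperis equation appears as a curve flow. In higher dimensions the metric $g$ must have constant curvature, and the only further freedom is a Killing wind.

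Two questions are not settled here. For flows with arbitrary lower-order terms, Theorem 3 determines the Finsler structure in terms of $g$ and $W$, but does not classify $g$. On quartic surfaces, only the skew-symmetry of the second operator (2.6) was needed for the hierarchy, and its Jacobi identity has not been verified.

## Appendix

Trivialize $SN$ locally, so that a unit-speed curve is described by its base point and a point $y$ of a sphere. A *differential polynomial* is a polynomial in $y_x,y_{xx},\ldots$ with coefficients smooth on $SN$. The $k$th derivative of $y$ has weight $k$, so $v_k$ has weight $k+1$. The weight of a polynomial is the largest weight of its terms.

The notation $A\equiv B$ means $A-B=D\Phi$ for a differential polynomial $\Phi$. A density $E$ is *conserved* if $D_tE\equiv0$.

Integration by parts brings any density of weight $2m+2$ to the form $\frac12G_m(v_m,v_m)$ plus terms that are affine in $v_m$ and contain no higher derivatives. The form $G_m$ is its *leading quadratic form*.

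Two rules are used in section 4.

1. If $v_{k-1}$ is the highest derivative in $\Phi$, then $D\Phi=(\partial\Phi/\partial v_{k-1})\cdot v_k+\cdots$. Hence a total derivative that depends only on $v,\ldots,v_k$, with $k\ge1$, is affine in $v_k$, and the coefficient of $v_k$ is a gradient in $v_{k-1}$. A total derivative that depends only on $v$ is affine in $v$.

2. The operators $D$ and $D_t$ raise weight by at most $1$ and $3$, respectively. Their action on the base point raises it by at most $0$ and $2$. Hence the highest-weight part of an identity $D_tE=D\Phi$ is a conservation law on each fixed indicatrix.

For a functional $H$ of curves on a surface, $\delta H/\delta\gamma$ is defined by $\delta H=\int(\delta H/\delta\gamma)\,\eta\,dx$, where $\eta$ is the normal component of a compactly supported variation.
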